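\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
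\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\Ddim}{\mathrm{Ddim}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\ahd}{\mathrm{ahd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[Mean dimension and Hausdorff dimension]{Mean dimension and the Hausdorff dimension of ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gromov's mean dimension is determined by the Hausdorff dimension of ergodic measures. For a homeomorphism with the marker property, or an action of an amenable group with the uniform Rokhlin property, it is the minimum over compatible metrics of the supremum over ergodic measures of the integrated lower local dimension. When all invariant measures are allowed, the same expression equals Meyerovitch's dynamical dimension, with no hypothesis on the action. The earlier double variational principles rely on rate distortion or information dimensions, which do not bound Hausdorff dimension from below. We also obtain a variational principle for Hausdorff dimension that holds for each fixed metric, and a formula for the mean dimension as a supremum of ergodic averages in which no metric appears. Finally, if the mean dimension is positive, then every compatible metric gives infinite Hausdorff dimension to some ergodic measure.
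\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a countably infinite amenable group acting by homeomorphisms on a nonempty compact metrizable space $X$. The main case is that of a single homeomorphism $T$, for which $G=\ZZ$. We write $\cP(X)$ for the space of Borel probability measures on $X$, with the weak$^*$-topology, $\cP_G(X)$ for the invariant ones and $\cE_G(X)$ for the ergodic ones. The set of metrics that induce the topology of $X$ is denoted by $\cM(X)$.

\smallskip

Two classical formulas recover a topological invariant from measures. The first is the variational principle for the entropy. The second, which follows from theorems of E. Szpilrajn \cite{Szp} and J. Howroyd \cite{How}, expresses the covering dimension through the Hausdorff dimension of measures:
\begin{equation}\label{eq:classical}
h_{top}(X,G)\,=\sup_{\mu\,\in\,\cE_G(X)} h_\mu(G),
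\qquad\quad
\dim X\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cP(X)}\dim_H(\mu,d).
\end{equation}
The \emph{mean dimension} $\mdim(X,G)$, defined by M. Gromov \cite{Gr} and developed by E. Lindenstrauss and B. Weiss \cite{LW}, is a dynamical version of $\dim X$ that distinguishes systems of infinite entropy. Much recent work looks for a formula for it that combines the two equalities in \eqref{eq:classical}.

The first one was found by E. Lindenstrauss and M. Tsukamoto \cite{LT19}, building on \cite{LT18}. If $T$ has the marker property, then
\begin{equation}\label{eq:LT}
\mdim(X,T)\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cP_T(X)}\rdim(\mu,d),
\end{equation}
where $\rdim$ is either the upper or the lower rate distortion dimension. R. Yang \cite{Yang} studied the restriction of this supremum to ergodic measures when the mean dimension is finite. Without the marker property \eqref{eq:LT} may fail \cite{OT}. Y. Gutman, G. Pessil and X. Wang \cite{GPW} have just obtained a formula that holds for every action:
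\begin{equation}\label{eq:GPW}
\Ddim(X,G)\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cP_G(X)}\dim_R(\mu,d).
\end{equation}
Here $\dim_R$ is the upper or lower R\'enyi information dimension, and $\Ddim$ is the \emph{dynamical dimension} of T. Meyerovitch \cite{Mey}, which agrees with the mean dimension under the marker property.

For a fixed metric, M. Carvalho and G. Pessil \cite{CP} proved that the metric mean dimension is a maximum of mean quantization dimensions,
$$\overline{\mdim}_M(X,d,T)\,=\max_{\mu\,\in\,\cP_T(X)}\overline{\mdim}_Q(\mu,d).$$
Their maximizing measures are countable convex combinations. They show that ergodic measures do not always suffice, and ask when they do \cite[\S 2.5]{CP}.

\smallskip

In all these results a measure is assessed by the amount of information it carries at a given scale, and the measures produced by the proofs are averages. Two examples show why this falls short of \eqref{eq:classical}.

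\begin{example}\label{ex:gap}
Choose the binary digits of a point of $[0,1]$ in independent blocks, the $j$-th block occupying the positions in $[j!,(j+1)!)$. With probability $1/2$ a block consists of zeros, and otherwise it consists of fair random bits. The resulting measure has information dimension $1/2$. Almost every point has infinitely many blocks of zeros, so its Hausdorff dimension is $0$. Lower bounds such as those behind \eqref{eq:LT} and \eqref{eq:GPW} therefore say nothing, by themselves, about the size of the sets that carry a measure.
\end{example}

\begin{example}\label{ex:id}
For the identity map of $[0,1]$, the Lebesgue measure is invariant and has Hausdorff dimension $1$, while all its ergodic components have dimension $0$. Thus an ergodic measure of large dimension cannot be obtained by decomposing an invariant one.
\end{example}

Our aim is to prove that, in spite of these obstacles, the mean dimension is given by a formula with both features of \eqref{eq:classical}: ergodic measures and Hausdorff dimension.

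%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

We first describe the dimension of a measure that we use, and then state three theorems. The remaining definitions are recalled in Section~\ref{se:def}.

\subsection{Average Hausdorff dimension}

Fix $d\in\cM(X)$. The \emph{lower local dimension} of $\mu\in\cP(X)$ at $x$ is
$$\alpha_\mu(x)\,=\,\liminf_{r\,\to\,0^+}\,\frac{\log\mu(B(x,r))}{\log r}\,\in\,[0,+\infty],$$
where $B(x,r)$ is the open ball. The \emph{Hausdorff dimension} $\dim_H(\mu,d)$ is the infimum of the Hausdorff dimensions of the sets of full measure. It is the essential supremum of $\alpha_\mu$.

\begin{definition}
The \emph{average Hausdorff dimension} of $\mu$ is
$$\ahd(\mu,d)\,=\,\int\alpha_\mu\,d\mu\,=\,\int_0^1\inf\big\{\dim_H A\,\colon\,\mu(A)\geq t\big\}\,dt .$$
\end{definition}

The two expressions agree by Lemma~\ref{le:local}, which shows that the last integrand is the quantile function of $\alpha_\mu$. This quantity does not involve the dynamics. It equals $\dim_H(\mu,d)$ whenever $\alpha_\mu$ is constant almost everywhere. It never exceeds the lower information dimension (cf.\ \cite{FLR}), and Example~\ref{ex:gap} shows that it may be smaller.

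We also need a way of distributing dimension among the points of $X$.

\begin{definition}
A \emph{Hausdorff function} for $d$ is a Borel map $\gamma\colon X\to[0,+\infty]$ such that $\dim_H\{\gamma\leq s\}\leq s$ for every $s\geq0$. A \emph{Urysohn function} is a Borel map $\delta\colon X\to\{0,1,2,\dots,+\infty\}$ such that $\{\delta=q\}$ has covering dimension at most $0$ for every finite $q$.
\end{definition}

Urysohn functions depend only on the topology. By Urysohn's decomposition theorem, $\dim X$ is the least possible value of $\sup\delta$.

\subsection{Double variational principles}

One always has $\mdim(X,G)\leq\Ddim(X,G)$. Equality holds for actions with the uniform Rokhlin property, in particular for $\ZZ^k$-actions with the marker property, such as minimal homeomorphisms of infinite spaces \cite[Theorems 9.1 and 9.2]{Mey}.

\begin{maintheorem}\label{teo:A}
Let a countably infinite amenable group $G$ act on a compact metrizable space $X$.
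\begin{itemize}
\item[$(a)$] For every $d\in\cM(X)$,
$$\mdim(X,G)\,\leq\sup_{\mu\,\in\,\cE_G(X)}\ahd(\mu,d)
\qquad\text{and}\qquad
\Ddim(X,G)\,\leq\sup_{\mu\,\in\,\cP_G(X)}\ahd(\mu,d).$$
\item[$(b)$] With $\delta$ ranging over the Urysohn functions,
$$\Ddim(X,G)\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cP_G(X)}\ahd(\mu,d)\,=\,\min_{\delta}\ \sup_{\mu\,\in\,\cE_G(X)}\int\delta\,d\mu .$$
\item[$(c)$] If $\mdim(X,G)=\Ddim(X,G)$, then
\begin{equation}\label{eq:main}
\mdim(X,G)\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cE_G(X)}\ahd(\mu,d)\,=\,\min_{\delta}\ \sup_{\mu\,\in\,\cE_G(X)}\int\delta\,d\mu .
\end{equation}
\end{itemize}
\end{maintheorem}

The new content lies in the lower bounds and in the formula with Urysohn functions. The second inequality in $(a)$ implies the lower bound in \eqref{eq:GPW}. The metric attaining the minimum comes from the Pontrjagin--Schnirelmann argument of \cite{GPW}, whose short proof we reproduce.

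For an optimal $\delta$, the last formula in \eqref{eq:main} has the shape of the variational principle for the entropy. It expresses the mean dimension as the supremum of an affine function that respects ergodic decompositions, and no metric is involved. The function $\delta$ is not canonical.

\begin{remark}
Let $Z$ be a Cantor set with a free action of $G$. Then $Z$ has the uniform Rokhlin property (cf.\ \cite{KS,Niu}), and so does its extension $X\times Z$. Since $X\times Z$ and $X$ have the same mean dimension, \eqref{eq:main} applied to $X\times Z$ describes the mean dimension of an arbitrary action.
\end{remark}

\subsection{A variational principle for each metric}

Item $(b)$ rests on the following exchange of a supremum and a minimum.

\begin{maintheorem}\label{teo:B}
Let $(X,d)$ be a compact metric space and let $\cK\subset\cP(X)$ be nonempty, compact and convex. Then
$$\sup_{\mu\,\in\,\cK}\ahd(\mu,d)\,=\,\min_{\gamma}\ \sup_{\mu\,\in\,\cK}\int\gamma\,d\mu ,$$
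where $\gamma$ ranges over the Hausdorff functions for $d$. The minimum is attained at $\gamma=\alpha_\nu$ for some $\nu\in\cP(X)$.
\end{maintheorem}

For $\cK=\cP(X)$ the right-hand side is $\dim_H X$, and we recover the Frostman-type theorem of \cite{How}. For $\cK=\cP_G(X)$ it is a dynamical Hausdorff dimension, a companion of the dynamical box dimensions of \cite{GPW}. Theorem~\ref{teo:B} is then a classical variational principle for it, in the sense of \cite{CP}: the measure is chosen before the scale tends to zero.

The method of \cite{CP} does not apply here. It requires a convex combination of measures to be as complex as each of its parts, whereas $\ahd(\cdot\,,d)$ is affine. We use a separation argument instead, as in \cite{How} and in the redundancy--capacity theorem of universal coding.

\subsection{Ergodic measures of large dimension}

For a nonempty finite set $F\subset G$, let $d_F(x,y)=\max_{g\in F}d(gx,gy)$. Denote by $\cR_\mu$ the rate distortion function of $\mu$, and by $\mdim(\cU)$ the mean dimension of a finite open cover $\cU$.

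\begin{maintheorem}\label{teo:C}
Let a countably infinite amenable group $G$ act on a compact metric space $(X,d)$.
\begin{itemize}
\item[$(a)$] For every finite open cover $\cU$ there are $\mu\in\cE_G(X)$ and $C>0$ such that
$$\ahd(\mu,d_F)\,\geq\,\mdim(\cU)\,|F|
\qquad\text{and}\qquad
\cR_\mu(\ep)\,\geq\,\mdim(\cU)\,\log(1/\ep)-C$$
for all nonempty finite sets $F\subset G$ and all $\ep\in(0,1/2]$.
\item[$(b)$] If $\mdim(X,G)>0$, then $\dim_H(\mu,d)=+\infty$ for some $\mu\in\cE_G(X)$.
\end{itemize}
\end{maintheorem}

Invariant measures with large lower rate distortion dimension were constructed in \cite{LT19} for metrics with tame growth of covering numbers. In \cite[Theorem B]{LPSS} that hypothesis is removed, at the price of replacing the rate distortion dimension by the mean R\'enyi information dimension, which is at least as large. Both proofs pass through the mean Hausdorff dimension and yield measures that need not be ergodic.

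Our proof is different. We show that, given any sequence of targets in a torus, some orbit hits them exactly, and does so with frequency at least $\mdim(\cU)$. Taking the targets independent and uniform, we obtain a joining with a Bernoulli shift. Every ergodic component of this joining still has the Bernoulli shift as a marginal, which is how the obstacle in Example~\ref{ex:id} is avoided. The use of a randomly placed grid goes back to \cite{Szp} and, in dynamics, to \cite[Theorem 4.2]{LW}.

Item $(b)$ shows that the average in \eqref{eq:main} cannot be replaced by $\dim_H(\mu,d)$. It also gives a zero--infinity law.

\begin{corollary}\label{cor:zero}
If $\mdim(X,G)=\Ddim(X,G)$, then the following are equivalent.
\begin{itemize}
\item[$(i)$] $\mdim(X,G)=0$.
\item[$(ii)$] For some $d\in\cM(X)$, every ergodic measure has finite Hausdorff dimension.
\item[$(iii)$] For some $d\in\cM(X)$, a single Borel set of Hausdorff dimension zero has full measure for all invariant measures.
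\end{itemize}
\end{corollary}

\subsection{Ergodic equilibrium states}

We can now answer the question of \cite[\S 2.5]{CP} for every metric that realizes the mean dimension. Such metrics exist under the marker property \cite{LT19}, and more generally when $\mdim=\Ddim$ \cite[\S 1.4]{GPW}.

\begin{corollary}\label{cor:eq}
Let $T$ be a homeomorphism of $(X,d)$ with $\overline{\mdim}_M(X,d,T)=\mdim(X,T)$. Then
$$\overline{\mdim}_M(X,d,T)\,=\sup_{\mu\,\in\,\cE_T(X)}\ \liminf_{\ep\,\to\,0^+}\frac{\cR_\mu(\ep)}{\log(1/\ep)}\,=\sup_{\mu\,\in\,\cE_T(X)}\overline{\mdim}_Q(\mu,d).$$
If $\mdim(X,T)=\mdim(\cU)$ for some finite open cover $\cU$, then one ergodic measure attains both suprema.
\end{corollary}

By \cite{CYZ} and \cite[\S 2.2]{CP}, the same then holds for the upper growth rates of the Katok, Shapira, Brin--Katok and R\'enyi $\ep$-entropies.

\begin{example}
Consider the shift on $X=[0,1]^\ZZ$. Choose pairwise disjoint countable dense sets $Q_n\subset(0,1)$, for $n\in\ZZ$, and put
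$$\delta(x)\,=\,\#\{n\in\ZZ\,\colon\,x_n\in Q_n\}.$$
This is a Urysohn function, by the argument in Step 2 of Section~\ref{se:A}. Every invariant measure satisfies
$$\int\delta\,d\mu\,=\,\sum_{n\,\in\,\ZZ}\mu\{x_0\in Q_n\}\,\leq\,1 .$$
The cover $\cU=\{\{x_0<1\},\{x_0>0\}\}$ has $\mdim(\cU)=1$ \cite{LW}, so $\delta$ is optimal and $\mdim=\Ddim=1$. By Theorems~\ref{teo:A} and \ref{teo:C}, there is a metric for which $\ahd(\mu,d)\leq1$ for all invariant $\mu$, with equality at an ergodic measure. For this same metric, some ergodic measure has infinite Hausdorff dimension.
\end{example}

When the two dimensions differ, Theorem~\ref{teo:A} only places the ergodic expression between them. For the identity map of $[0,1]$ it equals the mean dimension. We leave the general case open.

\begin{question}
What is $\inf_{d}\,\sup_{\mu\in\cE_G(X)}\ahd(\mu,d)$ when $\mdim(X,G)<\Ddim(X,G)$? Can this strict inequality occur for a free minimal action of an amenable group?
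\end{question}

\subsection{Organization of the paper}
Section~\ref{se:def} contains definitions and standard facts, and Section~\ref{se:grid} three lemmas on grids and covers. Theorems~\ref{teo:B} and \ref{teo:C} are proved, independently of each other, in Sections~\ref{se:B} and \ref{se:C}. Theorem~\ref{teo:A} and the corollaries are proved in Section~\ref{se:A}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}\label{se:def}

\subsection{Mean dimension and dynamical dimension}

The \emph{multiplicity} of a family of sets is the largest number of its members with a common point. For a finite open cover $\cV$, let $\ord(\cV,x)=\#\{V\in\cV\colon x\in V\}-1$. Write $\cV\succeq\cU$ if $\cV$ is a finite open cover that refines $\cU$, and put
$$\cD(\cU)\,=\,\min_{\cV\,\succeq\,\cU}\ \max_{x\,\in\,X}\ \ord(\cV,x),\qquad\quad \cU^F\,=\,\bigvee_{g\,\in\,F}g^{-1}\cU .$$
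Let $(F_n)$ be a F\o lner sequence, so that $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. Then
$$\mdim(\cU)\,=\lim_{n\,\to\,+\infty}\frac{\cD(\cU^{F_n})}{|F_n|},\qquad\quad\mdim(X,G)\,=\,\sup_{\cU}\,\mdim(\cU).$$
The limit exists and does not depend on the F\o lner sequence \cite{LW}. For a nonempty compact convex set $\cK\subset\cP(X)$, define as in \cite{Mey}
$$\Ddim(X,\cK)\,=\,\sup_{\cU}\ \inf_{\cV\,\succeq\,\cU}\ \sup_{\mu\,\in\,\cK}\int\ord(\cV,x)\,d\mu(x),$$
and $\Ddim(X,G)=\Ddim(X,\cP_G(X))$.

We use two facts about a compact metric space $X$ and its subsets \cite[\S\S 1.2--1.3]{Eng}. The empty set counts as zero-dimensional.
\begin{itemize}
\item \emph{Sum theorem.} If $Z\subset X$ is a countable union of zero-dimensional sets that are $F_\sigma$ in $Z$, then $Z$ is zero-dimensional.
\item \emph{Separation theorem.} If $Z\subset X$ is zero-dimensional and $A,B\subset X$ are disjoint closed sets, then there are disjoint open sets $V\supset A$ and $V'\supset B$ with $Z\subset V\cup V'$.
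\end{itemize}

\subsection{Rate distortion and quantization}

For $\mu\in\cP_G(X)$, let $\cR_\mu(\ep)$ be the infimum of $I(\mathsf x;\mathsf y)/|F|$ over nonempty finite sets $F\subset G$ and random variables $\mathsf x\in X$ and $\mathsf y\in X^F$ such that $\mathsf x$ has law $\mu$ and
\begin{equation}\label{eq:distortion}
\frac1{|F|}\sum_{g\,\in\,F}\EE\,d(g\mathsf x,\mathsf y_g)\,\leq\,\ep .
\end{equation}
Here $I$ is the mutual information. In \cite{LT18} the set $F$ is an interval, so our lower bounds also hold for the function defined there.

For $G=\ZZ$, write $d_n=d_{\{0,\dots,n-1\}}$. Let $Q_n(\ep)$ be the least cardinality of a set $E\subset X$ with $\int d_n(x,E)\,d\mu(x)\leq\ep$. The upper mean quantization dimension for the Wasserstein distance $W_1$ is \cite{CP}
$$\overline{\mdim}_Q(\mu,d)\,=\,\limsup_{\ep\,\to\,0^+}\ \limsup_{n\,\to\,+\infty}\ \frac{\log Q_n(\ep)}{n\log(1/\ep)}.$$
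Requiring instead that $d_n(x,E)\leq\ep$ for all $x$ gives the upper metric mean dimension $\overline{\mdim}_M(X,d,T)$.

\subsection{Local dimension}

For $\nu\in\cP(X)$ and $L\in\NN$, put
$$u^L_\nu(x)\,=\,\inf_{l\,\geq\,L}\ \frac{-\log_2\nu(B(x,2^{-l}))}{l}.$$
These functions are upper semicontinuous, because the balls are open, and they increase to $\alpha_\nu$ as $L\to+\infty$. The next lemma is standard.

\begin{lemma}\label{le:local}
Let $\nu\in\cP(X)$.
\begin{itemize}
\item[$(i)$] The function $\alpha_\nu$ is a Hausdorff function.
\item[$(ii)$] For every Borel set $A$, one has $\alpha_\nu\leq\dim_HA$ at $\nu$-almost every point of $A$. Hence $\alpha_\nu\leq\gamma$ holds $\nu$-almost everywhere, for every Hausdorff function $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Fix $t>s$ and let $A_l=\{x\colon\nu(B(x,2^{-l}))>2^{-lt}\}$. A subset of $A_l$ whose points are at least $2^{1-l}$ apart has at most $2^{lt}$ elements. So $A_l$ is covered by at most $2^{lt}$ balls of radius $2^{1-l}$. Every point of $\{\alpha_\nu\leq s\}$ lies in infinitely many $A_l$, and $\sum_l2^{lt}\,2^{(2-l)t'}<+\infty$ for $t'>t$. Hence $\dim_H\{\alpha_\nu\leq s\}\leq t$.

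$(ii)$ Fix $t>\dim_HA$ and $\rho>0$. Let $A'$ be the set of $x\in A$ with $\nu(B(x,r))\leq r^t$ for all $r<\rho$. Any set $E$ of diameter less than $\rho$ that meets $A'$ has outer measure at most $(\diam\,E)^t$. Since $\mathcal H^t(A)=0$, the set $A'$ is $\nu$-null. Letting $\rho\to0$ shows that $\alpha_\nu\leq t$ almost everywhere on $A$. For the last assertion, take $A=\{\gamma\leq s\}$ with $s$ rational.
\end{proof}

\subsection{Semicontinuity}

Let $Y$ be a compact metric space and $\psi\colon Y\to\RR$ be bounded and upper semicontinuous. Then $\lambda\mapsto\int\psi\,d\lambda$ is upper semicontinuous on $\cP(Y)$. Consequently, if $\cK\subset\cP(Y)$ is compact and $\psi_n$ are such functions decreasing to a bounded function $\psi$, then
\begin{equation}\label{eq:dini}
\lim_{n\,\to\,+\infty}\ \sup_{\lambda\,\in\,\cK}\int\psi_n\,d\lambda\,=\,\sup_{\lambda\,\in\,\cK}\int\psi\,d\lambda .
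\end{equation}
Indeed, if $c$ exceeds the right-hand side, the open sets $\{\lambda\colon\int\psi_n\,d\lambda<c\}$ increase and cover $\cK$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Grids and coincidences}\label{se:grid}

We give $\RR^k$ the maximum norm. Let $\TT=\RR/\ZZ$, and let $\|u\|$ be the distance from $u\in\TT$ to $0$. For a continuous map $f\colon X\to\RR^k$, a point $\theta\in\TT^k$ and $\kappa\geq0$, define
$$m^\kappa_f(x,\theta)\,=\,\#\big\{i\,\colon\,\|f_i(x)-\theta_i\|\leq\kappa\big\},\qquad\quad m_f\,=\,m_f^0 .$$
Thus $m_f$ counts the coordinates in which $f(x)$ and $\theta$ coincide modulo $1$. These functions are upper semicontinuous in $(x,\theta)$, and $m^\kappa_f$ decreases to $m_f$ as $\kappa\to0$.

\subsection{Covers from grids}

A \emph{cell} of the grid through $\theta$ is a product $\sigma=\sigma_1\times\dots\times\sigma_k$ in which each $\sigma_i$ is either a point of $\theta_i+\ZZ$ or a component of the complement of $\theta_i+\ZZ$. Its \emph{rank} is the number of factors that are points. The cells partition $\RR^k$, and $m_f(x,\theta)$ is the rank of the cell that contains $f(x)$.

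Let $\Sigma_\sigma$ be the union of the other cells with the same rank as $\sigma$. For $0<\kappa<1/2$, define the open set
$$W_\sigma\,=\,\big\{y\in\RR^k\,\colon\,\dist(y,\sigma)<\min\{\kappa,\ \dist(y,\Sigma_\sigma)\}\big\}.$$
The cells are locally finite, and the boundary of a cell consists of cells of higher rank. Hence $\sigma\subset W_\sigma$. Moreover, $\diam\,W_\sigma\leq2$, and distinct cells of the same rank give disjoint sets. If $f(x)\in W_\sigma$, then the rank of $\sigma$ is at most $m^\kappa_f(x,\theta)$. So the nonempty sets $f^{-1}(W_\sigma)$ form a finite open cover $\cV(f,\theta,\kappa)$ of $X$ with
\begin{equation}\label{eq:order}
\ord\big(\cV(f,\theta,\kappa),x\big)\,\leq\,m^\kappa_f(x,\theta)\qquad\forall\,x\in X .
\end{equation}

We say that $f$ \emph{resolves} a cover $\cU$ if every set $A\subset X$ with $\diam\,f(A)\leq2$ lies in a member of $\cU$. In that case $x\mapsto f(gx)$ resolves $g^{-1}\cU$, and $f^F(x)=(f(gx))_{g\in F}$ resolves $\cU^F$.

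\begin{lemma}\label{le:hit}
Let $\cU$ be a finite open cover of $(X,d)$.
\begin{itemize}
\item[$(i)$] Some Lipschitz map $f\colon X\to\RR^k$ resolves $\cU$.
\item[$(ii)$] Suppose that a continuous map $f\colon X\to\RR^k$ resolves $\cU$, and let $\theta\in\TT^k$ and $q\in\NN$. Then $\{x\colon m_f(x,\theta)<q\}$ is covered by a finite family of open sets of multiplicity at most $q$, each lying in a member of $\cU$. In particular,
$$\max_{x\,\in\,X}\,m_f(x,\theta)\,\geq\,\cD(\cU).$$
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Choose $\rho>0$ such that every set of diameter at most $\rho$ lies in a member of $\cU$. Let $\{z_1,\dots,z_k\}$ be $\rho/4$-dense and put $f_i=(4/\rho)\,d(\cdot\,,z_i)$. Suppose that $f(x)$ and $f(y)$ are at distance at most $2$, and pick $i$ with $d(x,z_i)\leq\rho/4$. Then $d(y,z_i)\leq3\rho/4$, so $d(x,y)\leq\rho$.

$(ii)$ Take the sets $f^{-1}(W_\sigma)$ with $\sigma$ of rank less than $q$. For $q=1+\max_xm_f(x,\theta)$ they cover $X$, so $\cD(\cU)\leq q-1$.
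\end{proof}

\subsection{Coincidences and local dimension}

The following is Szpilrajn's argument, applied to all the sublevel sets of $\alpha_\nu$ at once.

\begin{lemma}\label{le:szp}
Let $\nu\in\cP(X)$ and let $f\colon X\to\RR^k$ be Lipschitz. For Lebesgue almost every $\theta\in\TT^k$,
$$m_f(x,\theta)\,\leq\,\alpha_\nu(x)\qquad\text{for every }x\in X .$$
\end{lemma}

\begin{proof}
Let $I\subset\{1,\dots,k\}$ be nonempty. By Lemma~\ref{le:local}, the set $\{\alpha_\nu<|I|\}$ is a countable union of sets of Hausdorff dimension less than $|I|$. Its image under the Lipschitz map $(f_i\bmod 1)_{i\in I}$ is therefore contained in a Borel null set $N_I\subset\TT^I$. Almost every $\theta$ satisfies $(\theta_i)_{i\in I}\notin N_I$ for all $I$. For such a $\theta$, if $f(x)$ and $\theta$ coincide in the coordinates of $I$, then $\alpha_\nu(x)\geq|I|$.
\end{proof}

\subsection{Gluing partial covers}

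\begin{lemma}\label{le:glue}
Let $F\subset G$ be finite and let $\cV$ be a finite family of open sets of multiplicity at most $q$. Suppose that, for all $x\in X$ and $g\in F$, some member of $\cV$ contains $x$ and lies in a member of $g^{-1}\cU$. Then $\cD(\cU^F)\leq q$.
\end{lemma}

\begin{proof}
For $V\in\cV$, take a continuous $\varphi_V\geq0$ with $\{\varphi_V>0\}=V$. The image of $\Phi=(\varphi_V)_{V\in\cV}$ lies in a finite union of coordinate subspaces of dimension at most $q$. Points with the same image belong to the same members of $\cV$, so each fiber of $\Phi$ lies in a member of $\cU^F$. By compactness, $\cU^F$ is refined by the pullback of an open cover of $\Phi(X)$. The latter has a finite open refinement of multiplicity at most $q+1$, because $\dim\Phi(X)\leq q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{teo:B}}\label{se:B}

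Put $\Delta=\sup_{\mu\in\cK}\ahd(\mu,d)$. By Lemma~\ref{le:local}, every Hausdorff function $\gamma$ satisfies $\sup_{\mu\in\cK}\int\gamma\,d\mu\geq\Delta$, and every $\alpha_\nu$ is a Hausdorff function. So we may assume that $\Delta<+\infty$, and it suffices to find $\nu\in\cP(X)$ with
\begin{equation}\label{eq:universal}
\int\alpha_\nu\,d\mu\,\leq\,\Delta\qquad\forall\,\mu\in\cK .
\end{equation}

\smallskip
\noindent\textbf{Step 1: one function for all measures.}
Fix $L\geq2$ and a measure $\beta\in\cP(X)$ of full support. Given $\mu\in\cK$, let $\tilde\mu=(\mu+\beta)/2$. The function $u^L_{\tilde\mu}$ is bounded, since $\inf_x\beta(B(x,2^{-L}))>0$, and it satisfies
$$u^L_{\tilde\mu}\,\leq\,u^L_\mu+1/L\,\leq\,\alpha_\mu+1/L .$$
As it is upper semicontinuous, there is a continuous function $h_\mu\geq u^L_{\tilde\mu}\geq0$ with $\int h_\mu\,d\mu<\Delta+2/L$.

By compactness, there are $\mu_1,\dots,\mu_q\in\cK$ such that every $\mu\in\cK$ satisfies $\int h_{\mu_i}\,d\mu<\Delta+2/L$ for some $i$. In other words, the compact convex set
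$$\Big\{\Big(\int h_{\mu_1}\,d\mu,\dots,\int h_{\mu_q}\,d\mu\Big)\,\colon\,\mu\in\cK\Big\}$$
does not meet $[\Delta+2/L,+\infty)^q$. A separating linear functional has nonnegative coefficients $p_i$, which we normalize to have sum $1$. Put
$$h_L\,=\,\sum_ip_i\,h_{\mu_i}\qquad\text{and}\qquad\nu_L\,=\,\sum_ip_i\,\tilde\mu_i .$$
Then
\begin{equation}\label{eq:hL}
\int h_L\,d\mu\,<\,\Delta+2/L\qquad\forall\,\mu\in\cK .
\end{equation}

\smallskip
\noindent\textbf{Step 2: one scale for each point.}
Fix $x\in X$ and let $s=(1+1/L)\,h_L(x)+1/L$. By Markov's inequality, the indices $i$ with $h_{\mu_i}(x)<s$ have total weight at least $1/(L+1)$. For each of them there is $l_i\geq L$ with $\tilde\mu_i(B(x,2^{-l_i}))>2^{-l_is}$. Since $\sum_{l\geq2}l^{-2}<1$, there is $l\geq L$ such that those indices with $l_i=l$ have total weight at least $1/((L+1)\,l^2)$. Hence
\begin{equation}\label{eq:nuL}
\nu_L(B(x,2^{-l}))\,\geq\,\frac{2^{-ls}}{(L+1)\,l^2}.
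\end{equation}

\smallskip
\noindent\textbf{Step 3: conclusion.}
Choose $\nu\in\cP(X)$ with $\nu\geq\sum_{L\geq2}L^{-2}\,\nu_L$. As $L^2(L+1)\,l^2\leq l^6$, inequality \eqref{eq:nuL} gives $\nu(B(x,2^{-l}))\geq l^{-6}\,2^{-ls}$. Therefore
$$u^L_\nu\,\leq\,\Big(1+\frac1L\Big)h_L+\frac1L+\sup_{l\,\geq\,L}\frac{6\log_2l}{l}\qquad\text{on }X .$$
Integrate with respect to $\mu\in\cK$, use \eqref{eq:hL} and let $L\to+\infty$. By monotone convergence we obtain \eqref{eq:universal}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{teo:C}}\label{se:C}

\subsection{Joinings with a Bernoulli shift}\label{sse:join}

Let $\Lambda$ be a compact metrizable space with a Borel probability measure. Let $\Omega=\Lambda^G$ carry the product measure $\PP$ and the action $(g\omega)_h=\omega_{hg}$. Thus $(g\omega)_e=\omega_g$, where $e$ is the identity of $G$, and $\PP$ is ergodic. By the mean ergodic theorem, after passing to a subsequence of $(F_n)$ we can fix $\omega^*\in\Omega$ such that
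\begin{equation}\label{eq:generic}
\frac1{|F_n|}\sum_{g\,\in\,F_n}\delta_{g\omega^*}\,\longrightarrow\,\PP .
\end{equation}

Let $\cJ$ be the compact set of invariant probability measures on $X\times\Omega$ whose second marginal is $\PP$. Since $\PP$ is ergodic, almost every ergodic component of an element of $\cJ$ belongs to $\cJ$. The first marginal of an ergodic element of $\cJ$ belongs to $\cE_G(X)$.

\begin{lemma}\label{le:opt}
Let $\psi\colon X\times\Omega\to\RR$ be bounded and upper semicontinuous. There is an ergodic $\lambda\in\cJ$ with
$$\int\psi\,d\lambda\,\geq\,\limsup_{n\,\to\,+\infty}\ \max_{x\,\in\,X}\ \frac1{|F_n|}\sum_{g\,\in\,F_n}\psi(gx,g\omega^*).$$
\end{lemma}

\begin{proof}
Let $x_n$ attain the maximum. Along a subsequence that realizes the upper limit, take an accumulation point of the measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{(gx_n,\,g\omega^*)}$. It is invariant by the F\o lner property, belongs to $\cJ$ by \eqref{eq:generic}, and satisfies the inequality by semicontinuity. So does a set of its ergodic components of positive measure.
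\end{proof}

\subsection{Proof of item $(a)$}

Write $D=\mdim(\cU)$. Let $f\colon X\to\RR^k$ be an $L$-Lipschitz map that resolves $\cU$. Take $\Lambda=\TT^k$ with the Lebesgue measure, and $\psi(x,\omega)=m_f(x,\omega_e)$. Lemma~\ref{le:hit}$(ii)$, applied to the map $f^{F_n}$ and the point $(\omega^*_g)_{g\in F_n}$, gives
$$\max_{x\,\in\,X}\ \sum_{g\,\in\,F_n}m_f(gx,\omega^*_g)\,\geq\,\cD(\cU^{F_n}).$$
By Lemma~\ref{le:opt} and invariance, there is an ergodic $\lambda\in\cJ$ such that
\begin{equation}\label{eq:match}
\int m_f(gx,\omega_g)\,d\lambda(x,\omega)\,\geq\,D\qquad\forall\,g\in G .
\end{equation}
Let $\mu\in\cE_G(X)$ be its first marginal, and fix a nonempty finite set $F\subset G$.

\smallskip
\noindent\textbf{Hausdorff dimension.}
The map $f^F$ is Lipschitz for $d_F$, and $(\omega_g)_{g\in F}$ is uniformly distributed under $\lambda$. Apply Lemma~\ref{le:szp} in the space $(X,d_F)$ with $\nu=\mu$. It shows that, $\lambda$-almost everywhere, $\sum_{g\in F}m_f(gx,\omega_g)$ is at most the lower local dimension of $\mu$ at $x$ for the metric $d_F$. Integrating and using \eqref{eq:match}, we get $\ahd(\mu,d_F)\geq D\,|F|$.

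\smallskip
\noindent\textbf{Rate distortion.}
Let $\ep\leq1/2$, and let $\mathsf x$ and $\mathsf y$ be as in \eqref{eq:distortion}. Enlarging the probability space, we add a random variable $\omega$ such that $(\mathsf x,\omega)$ has law $\lambda$, and $\omega$ and $\mathsf y$ are conditionally independent given $\mathsf x$. The coordinates $\omega_{g,i}\in\TT$ are independent. By the data processing inequality and the chain rule,
\begin{equation}\label{eq:info}
I(\mathsf x;\mathsf y)\,\geq\,I(\omega;\mathsf y)\,\geq\,\sum_{g\,\in\,F}\ \sum_{i=1}^k\,I(\omega_{g,i}\,;\mathsf y_g).
\end{equation}
To bound each term we use a test function, in the spirit of \cite{KD}. For $u\in\TT$, let
$$\phi(u)\,=\,\log\Big(1+\frac1{2\ep}\,\exp(-\|u\|/\ep)\Big).$$
Then $\int_\TT\exp\phi\leq2$. Since $\omega_{g,i}$ is uniform, the Donsker--Varadhan inequality gives
$$I(\omega_{g,i}\,;\mathsf y_g)\,\geq\,\EE\,\phi\big(\omega_{g,i}-f_i(\mathsf y_g)\big)-\log2 .$$
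Let $M_{g,i}$ be the event that $f_i(g\mathsf x)=\omega_{g,i}$ modulo $1$. On this event, $\|\omega_{g,i}-f_i(\mathsf y_g)\|\leq L\,d(g\mathsf x,\mathsf y_g)$. As $\phi\geq0$ and $\phi(u)\geq\log(1/2\ep)-\|u\|/\ep$, we obtain
$$I(\omega_{g,i}\,;\mathsf y_g)\,\geq\,\Pr(M_{g,i})\,\log\frac1{2\ep}\,-\,\frac L\ep\,\EE\,d(g\mathsf x,\mathsf y_g)\,-\,\log2 .$$
By \eqref{eq:match}, $\sum_i\Pr(M_{g,i})\geq D$ for every $g$. Summing, and using \eqref{eq:distortion} and \eqref{eq:info}, we conclude that
$$\frac{I(\mathsf x;\mathsf y)}{|F|}\,\geq\,D\log\frac1{2\ep}-kL-k\log2 .$$
This proves item $(a)$, with $C=kL+(k+D)\log2$.

\subsection{Proof of item $(b)$}

Assume that every ergodic measure has finite Hausdorff dimension. We fix a finite open cover $\cU$ and show that $\mdim(\cU)=0$. The dimensions need not be bounded, so we observe orbits through windows of infinitely many sizes, placed at random.

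For each $j\in\NN$, choose a set $E_j\subset G$ with $|E_j|=4^j$ and a Lipschitz map $f^{(j)}\colon X\to\RR^{k_j}$ that resolves $\cU^{E_j}$. Write $m_j=m_{f^{(j)}}$. In Subsection~\ref{sse:join}, take
$$\Lambda\,=\,\prod_{j\,\in\,\NN}\big(\{0,1\}\times\TT^{k_j}\big),\qquad\quad\omega_g\,=\,(a_{j,g},\theta_{j,g})_{j\,\in\,\NN}.$$
All these variables are independent, $\theta_{j,g}$ is uniform, and $a_{j,g}=1$ with probability $4^{-j}$. Fix $j_0\in\NN$ and $\eta>0$, and consider the open sets
$$O_j\,=\,\big\{(x,\omega)\,\colon\,a_{j,e}=1,\ \ m_j(x,\theta_{j,e})<2^j\big\},\qquad\quad Y_J\,=\,\bigcup_{j=j_0}^{J}\ \bigcup_{h\,\in\,E_j}h\,O_j .$$

\smallskip
\noindent\textbf{Step 1: orbits spend most of their time in $Y_J$.}
Let $\lambda\in\cJ$ be ergodic, with first marginal $\mu$. By Lemmas~\ref{le:szp} and \ref{le:local}, $\lambda$-almost everywhere
$$m_j(x,\theta_{j,e})\,\leq\,\alpha_\mu(x)\,\leq\,\dim_H(\mu,d)\,<\,+\infty\qquad\forall\,j\in\NN .$$
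Hence, for all large $j$, the set $\bigcup_{h\in E_j}hO_j$ agrees modulo $\lambda$ with the event that $a_{j,h^{-1}}=1$ for some $h\in E_j$. These events are independent and have probability $1-(1-4^{-j})^{4^j}\geq1/2$. So $\lambda(\bigcup_JY_J)=1$. By ergodic decomposition, this holds for every $\lambda\in\cJ$.

By \eqref{eq:dini}, there is $J$ with $\lambda(Y_J)>1-\eta$ for all $\lambda\in\cJ$. Apply Lemma~\ref{le:opt} to the indicator function of the complement of $Y_J$. It shows that, for all large $n$, the closed sets
$$K_g\,=\,\{x\in X\,\colon\,(gx,g\omega^*)\notin Y_J\},\qquad g\in F_n,$$
form a family of multiplicity at most $\eta\,|F_n|$. By compactness, there are open sets $K'_g\supset K_g$ with the same bound on the multiplicity.

\smallskip
\noindent\textbf{Step 2: construction of a cover.}
Write $\omega^*_g=(a^*_{j,g},\theta^*_{j,g})_j$. For $j_0\leq j\leq J$, let
$$C_j\,=\,\{c\in E_j^{-1}F_n\,\colon\,a^*_{j,c}=1\}.$$
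By \eqref{eq:generic} and the F\o lner property, $|C_j|/|F_n|\to4^{-j}$ as $n\to+\infty$. For $c\in C_j$, the map $x\mapsto f^{(j)}(cx)$ resolves $\cU^{E_jc}$. So Lemma~\ref{le:hit}$(ii)$ provides a finite family $\cV_{j,c}$ of open sets, of multiplicity at most $2^j$, that covers
$$\{x\in X\,\colon\,m_j(cx,\theta^*_{j,c})<2^j\}$$
and whose members lie in members of $\cU^{E_jc}$. Let $\cV$ consist of the members of all the families $\cV_{j,c}$, together with the sets $K'_g\cap g^{-1}U$ for $g\in F_n$ and $U\in\cU$.

We check the hypothesis of Lemma~\ref{le:glue}. Take $x\in X$ and $g\in F_n$. If $x\in K_g$, then one of the sets $K'_g\cap g^{-1}U$ contains $x$. Otherwise, there are $j\in[j_0,J]$ and $h\in E_j$ such that $c=h^{-1}g$ satisfies $(cx,c\omega^*)\in O_j$. Then $c\in C_j$ and a member of $\cV_{j,c}$ contains $x$. That member lies in a member of $g^{-1}\cU$, because $g\in E_jc$. Therefore
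$$\cD(\cU^{F_n})\,\leq\,\sum_{j=j_0}^J2^j\,|C_j|\,+\,\eta\,|F_n|\,|\cU| .$$
Dividing by $|F_n|$ and letting $n\to+\infty$, we get $\mdim(\cU)\leq2^{1-j_0}+\eta\,|\cU|$. Since $j_0$ and $\eta$ are arbitrary, $\mdim(\cU)=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{teo:A}}\label{se:A}

The part of Theorem~\ref{teo:A} that concerns $\Ddim$ uses only the compactness and convexity of $\cP_G(X)$. We prove it in that generality, which also covers every action of a non-amenable group that preserves some probability measure.

\begin{proposition}\label{prop:K}
Let $\cK\subset\cP(X)$ be nonempty, compact and convex. With $\delta$ ranging over the Urysohn functions,
$$\Ddim(X,\cK)\,=\,\min_{\delta}\ \sup_{\mu\,\in\,\cK}\int\delta\,d\mu\,=\min_{d\,\in\,\cM(X)}\ \sup_{\mu\,\in\,\cK}\ahd(\mu,d).$$
\end{proposition}

\begin{proof}
We prove three inequalities that form a cycle.

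\smallskip
\noindent\textbf{Step 1.} \emph{Every Urysohn function $\delta$ satisfies $\Ddim(X,\cK)\leq\sup_{\mu\in\cK}\int\delta\,d\mu$.}

\smallskip
Let $\cU=\{U_1,\dots,U_k\}$ be an open cover, and choose closed sets $A_i\subset U_i$ that cover $X$. We construct continuous functions $f_i\colon X\to[-1/2,1/2]$, positive on $A_i$ and negative on $X\setminus U_i$, such that
$$n_i(x)\,:=\,\#\{l\leq i\,\colon\,f_l(x)=0\}\,\leq\,\delta(x)\qquad\forall\,x\in X .$$
Start with $n_0=0$, and suppose that $f_1,\dots,f_{i-1}$ have been chosen. The set $Z=\{\delta=n_{i-1}\}$ is the union of the sets $Z\cap\{n_{i-1}=q\}$ with $q<i$. Each of them lies in $\{\delta=q\}$. Each is also $F_\sigma$ in $Z$, because $n_{i-1}$ is upper semicontinuous. By the sum theorem, $Z$ is zero-dimensional.

By the separation theorem, there are disjoint open sets $V\supset A_i$ and $V'\supset X\setminus U_i$ such that $S=X\setminus(V\cup V')$ misses $Z$. Let $|f_i|=\min\{1/2,\dist(\cdot\,,S)\}$, with $f_i$ positive on $V$ and negative on $V'$. The zeros of $f_i$ lie outside $Z$, so $n_i\leq\delta$. This completes the induction.

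The map $f=(f_1,\dots,f_k)$ satisfies $m_f(x,0)=n_k(x)\leq\delta(x)$. Take $\kappa\in(0,1/2)$ so small that, for every $i$, one has $|f_i|>\kappa$ on $A_i\cup(X\setminus U_i)$. We claim that $\cV(f,0,\kappa)$ refines $\cU$. Indeed, a nonempty set $f^{-1}(W_\sigma)$ contains a point of some $A_i$, where $\kappa<f_i\leq1/2$. This forces $\sigma_i=(0,1)$. Hence $f_i>-\kappa$ on $f^{-1}(W_\sigma)$, and this set lies in $U_i$. By \eqref{eq:order} and \eqref{eq:dini},
$$\inf_{\cV\,\succeq\,\cU}\ \sup_{\mu\,\in\,\cK}\int\ord(\cV,x)\,d\mu\,\leq\,\lim_{\kappa\,\to\,0^+}\ \sup_{\mu\,\in\,\cK}\int m^\kappa_f(x,0)\,d\mu\,\leq\,\sup_{\mu\,\in\,\cK}\int\delta\,d\mu .$$

\smallskip
\noindent\textbf{Step 2.} \emph{For every $d\in\cM(X)$ there is a Urysohn function $\delta$ with $\sup_{\mu\in\cK}\int\delta\,d\mu\leq\sup_{\mu\in\cK}\ahd(\mu,d)$.}

\smallskip
Let $\nu$ be given by Theorem~\ref{teo:B}. Enumerate the pairs $(b_i,z_i)$, $i\in\NN$, in which $b_i$ is a positive integer and $z_i$ belongs to a fixed countable dense subset of $X$. Put $f_i=b_i\,d(\cdot\,,z_i)$. Apply Lemma~\ref{le:szp} to $(f_1,\dots,f_k)$ for every $k$. We obtain $\theta\in\TT^\NN$ such that
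$$\delta(x)\,:=\,\#\{i\in\NN\,\colon\,f_i(x)=\theta_i\bmod1\}\,\leq\,\alpha_\nu(x)\qquad\forall\,x\in X .$$
The function $\delta$ is Borel and satisfies the required inequality. To see that it is a Urysohn function, we follow N\"obeling's classical argument. For a finite set $I\subset\NN$, let $Z_I$ be the set of points whose set of coincidences is exactly $I$. It is closed in $\{\delta=|I|\}$. By the sum theorem, it suffices to show that $Z_I$ is zero-dimensional.

Given $x\in Z_I$ and $r>0$, choose $i\notin I$ with $d(x,z_i)<r$ and $b_i>1/r$. There is $t\in(r,2r)$ with $b_it=\theta_i$ modulo $1$. The ball $B(z_i,t)$ contains $x$ and has diameter at most $4r$, and its boundary misses $Z_I$. So $Z_I$ has a basis of relatively clopen sets.

\smallskip
\noindent\textbf{Step 3.} \emph{Some $d\in\cM(X)$ satisfies $\sup_{\mu\in\cK}\ahd(\mu,d)\leq\Ddim(X,\cK)$.}

\smallskip
This follows from \cite[Theorem D]{GPW}; we give the Baire category argument for completeness. We may assume that $\Delta=\Ddim(X,\cK)$ is finite. Write $H_\mu(\xi)$ for the Shannon entropy of a finite Borel partition $\xi$. For $j\geq2$, let $\mathcal G_j$ be the set of $f\in C(X,\ell^2)$ for which there are $r\in(0,1/j)$ and such a partition $\xi$ with
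$$\max_{A\,\in\,\xi}\ \diam\,f(A)<r\qquad\text{and}\qquad\sup_{\mu\,\in\,\cK}H_\mu(\xi)\leq(\Delta+1/j)\log(1/r).$$
This set is open. To see that it is dense, fix $f$ and $\eta>0$. Choose a finite cover $\cV$ by nonempty open sets on which $f$ oscillates by less than $\eta$, with
$$\sup_{\mu\,\in\,\cK}\int\ord(\cV,x)\,d\mu\,<\,\Delta+\frac1{2j}.$$
Take points $x_V\in V$ and a partition of unity $(\varphi_V)$ subordinate to $\cV$. The map $f'=\sum_V\varphi_V\,f(x_V)$ is within $\eta$ of $f$.

For $\tau\subset\cV$, let $X_\tau$ be the set of points that belong to the members of $\tau$ and to no others. Its image under $f'$ lies in the convex hull of $|\tau|$ points. So there is a constant $c$ such that, for every $r<1$, each nonempty $X_\tau$ splits into at most $c\,r^{1-|\tau|}$ Borel sets whose images have diameter less than $r$. The resulting partition $\xi$ satisfies
$$H_\mu(\xi)\,\leq\,\log\big(2^{|\cV|}c\big)+\log(1/r)\int\ord(\cV,x)\,d\mu .$$
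Taking $r$ small shows that $f'\in\mathcal G_j$.

The injective maps form a dense $G_\delta$ subset of $C(X,\ell^2)$, so there is an injective $f\in\bigcap_j\mathcal G_j$. Put $d(x,y)=\|f(x)-f(y)\|_{\ell^2}$, and let $r_j$ and $\xi_j$ witness that $f\in\mathcal G_j$. The atom of $\xi_j$ that contains $x$ lies in $B(x,r_j)$. By Fatou's lemma, every $\mu\in\cK$ satisfies
$$\ahd(\mu,d)\,\leq\,\liminf_{j\,\to\,+\infty}\int\frac{\log\mu(B(x,r_j))}{\log r_j}\,d\mu(x)\,\leq\,\liminf_{j\,\to\,+\infty}\frac{H_\mu(\xi_j)}{\log(1/r_j)}\,\leq\,\Delta .$$

The three steps together prove both equalities, and show that both minima are attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:A}]
Apply Proposition~\ref{prop:K} with $\cK=\cP_G(X)$. By ergodic decomposition, $\int\delta\,d\mu$ has the same supremum over $\cP_G(X)$ and over $\cE_G(X)$. This gives item $(b)$ and the second inequality in $(a)$. The first inequality in $(a)$ is Theorem~\ref{teo:C}$(a)$ with $F=\{e\}$, after taking the supremum over $\cU$. For a metric $d$ that attains the minimum in $(b)$,
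$$\mdim(X,G)\,\leq\sup_{\mu\,\in\,\cE_G(X)}\ahd(\mu,d)\,\leq\sup_{\mu\,\in\,\cP_G(X)}\ahd(\mu,d)\,=\,\Ddim(X,G).$$
Together with $(a)$ and $(b)$, this proves $(c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Clearly $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$ by Theorem~\ref{teo:C}$(b)$. Assume $(i)$. Theorem~\ref{teo:A}$(b)$ provides a metric for which every invariant measure has average Hausdorff dimension zero. By Theorem~\ref{teo:B}, some Hausdorff function $\gamma$ has integral zero for all of them. The set $\{\gamma=0\}$ satisfies $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
Let $\mu\in\cE_T(X)$, and let $E$ be a finite set with $\int d_n(x,E)\,d\mu\leq\ep$. Let $\mathsf x$ have law $\mu$, and let $\mathsf y$ be the orbit segment of length $n$ of a point of $E$ nearest to $\mathsf x$. This pair satisfies \eqref{eq:distortion}, and $I(\mathsf x;\mathsf y)\leq\log|E|$. Hence $\cR_\mu(\ep)\leq\frac1n\log Q_n(\ep)$, and
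$$\liminf_{\ep\,\to\,0^+}\frac{\cR_\mu(\ep)}{\log(1/\ep)}\,\leq\,\overline{\mdim}_Q(\mu,d)\,\leq\,\overline{\mdim}_M(X,d,T)\,=\,\mdim(X,T).$$
By Theorem~\ref{teo:C}$(a)$, for every finite open cover $\cU$ some ergodic measure makes the left-hand side at least $\mdim(\cU)$. Both assertions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{CP}
M. Carvalho and G. Pessil.
\emph{On quantization and the classical variational principle for the metric mean dimension.}
Preprint, arXiv:2603.17091, 2026.

\bibitem{CYZ}
E. Chen, R. Yang and X. Zhou.
\emph{Measure-theoretic metric mean dimension.}
Studia Math. 280 (2025), 1--25.

\bibitem{Eng}
R. Engelking.
\emph{Theory of Dimensions, Finite and Infinite.}
Heldermann Verlag, Lemgo, 1995.

\bibitem{FLR}
A.-H. Fan, K.-S. Lau and H. Rao.
\emph{Relationships between different dimensions of a measure.}
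Monatsh. Math. 135 (2002), 191--201.

\bibitem{Gr}
M. Gromov.
\emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I.}
Math. Phys. Anal. Geom. 2 (1999), 323--415.

\bibitem{GPW}
Y. Gutman, G. Pessil and X. Wang.
\emph{Double variational principle for dynamical dimension.}
Preprint, arXiv:2612.03908, 2026.

\bibitem{How}
J. D. Howroyd.
\emph{On dimension and on the existence of sets of finite positive Hausdorff measure.}
Proc. London Math. Soc. 70 (1995), 581--604.

\bibitem{KD}
T. Kawabata and A. Dembo.
\emph{The rate-distortion dimension of sets and measures.}
IEEE Trans. Inform. Theory 40 (1994), 1564--1572.

\bibitem{KS}
D. Kerr and G. Szab\'o.
\emph{Almost finiteness and the small boundary property.}
Comm. Math. Phys. 374 (2020), 1--31.

\bibitem{LT18}
E. Lindenstrauss and M. Tsukamoto.
\emph{From rate distortion theory to metric mean dimension: variational principle.}
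IEEE Trans. Inform. Theory 64 (2018), 3590--3609.

\bibitem{LT19}
E. Lindenstrauss and M. Tsukamoto.
\emph{Double variational principle for mean dimension.}
Geom. Funct. Anal. 29 (2019), 1048--1109.

\bibitem{LW}
E. Lindenstrauss and B. Weiss.
\emph{Mean topological dimension.}
Israel J. Math. 115 (2000), 1--24.

\bibitem{LPSS}
C. Liu, G. Pessil, R. Shi and A. \'Spiewak.
\emph{Mean Hausdorff dimension of full shifts.}
Preprint, arXiv:2612.04016, 2026.

\bibitem{Mey}
T. Meyerovitch.
\emph{A new notion of dimension for dynamical systems and shift embeddability.}
arXiv:2601.13161, 2026.

\bibitem{Niu}
Z. Niu.
\emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C$^*$-algebras.}
arXiv:1906.09172, 2019.

\bibitem{OT}
\emph{Open tower decompositions and mean dimension beyond the marker property.}
Preprint, arXiv:2612.26940, 2026.

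\bibitem{Szp}
E. Szpilrajn.
\emph{La dimension et la mesure.}
Fund. Math. 28 (1937), 81--89.

\bibitem{Yang}
R. Yang.
\emph{Mean dimension and rate-distortion function revisited.}
Preprint, arXiv:2510.08051, 2025.

\end{thebibliography}
\end{document}
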